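# Decorated spans and coherence for bialgebras and Hopf algebras in ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cranch proved that spans of finite sets form the algebraic theory of $E_\infty$-monoids. We extend this theorem to bialgebras over any pair of one-coloured ∞-operads, in monoidal ∞-categories that need be neither cartesian nor symmetric. The universal example is always a category of decorated spans. We then prove a coherence theorem for Hopf algebras: the free symmetric monoidal ∞-category and the free $E_2$-monoidal ∞-category on a Hopf algebra are ordinary categories. Their morphisms are reduced labelled permutations and reduced labelled braids, respectively.

## 1. Introduction

### Known results

Cranch's theorem [Cr, §5.4] (see also [BH, App. C]) says that for an ∞-category $\mathcal C$ with finite products,
$$\mathrm{Fun}^{\times}(\mathrm{Span}(\mathrm{Fin}),\mathcal C)\simeq \mathrm{CMon}(\mathcal C). \tag{1}$$
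A span acts by copying along its left leg and adding along its right leg. Later work goes in three directions.

* **Other indexing objects.** There are analogues for π-finite spaces [Ha], in parametrized category theory [CLL], and for semirings and bispans [CHLL]. In all of these, copying is a cartesian diagonal. Our extension is independent of them.
* **Non-cartesian targets.** Berman's results [Be] give $\mathrm{Span}(\mathrm{Fin})\simeq \mathrm{Fin}\otimes\mathrm{Fin}^{op}$, so spans classify bicommutative bialgebras. More generally, $\mathrm{Env}(\mathcal O)\otimes \mathrm{Fin}^{op}$ is the Lawvere theory of an operad $\mathcal O$. This covers bialgebras in which one of the two structures is $E_\infty$. Barkan and Steinebrunner [BS] identify the same-variance product $\mathrm{Env}(\mathcal O)\otimes\mathrm{Env}(\mathcal P)$. Johnson-Freyd and Reutter [JR] corepresent bialgebras in $E_2$-monoidal ∞-categories by a localized lax smash product.
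* **Ordinary categories.** Pirashvili [Pi] and Lack [La] describe the classical PROP of bialgebras by spans with ordered fibres, and [Pi, §6] treats operads of sets. Hellström [He] gives a complete rewriting system for ordinary Hopf algebras.

I know of no earlier determination of the homotopy types of the mapping spaces for the universal bialgebra or Hopf algebra when neither structure is $E_\infty$. This paper determines them.

### The span theorem

Let $\mathcal O,\mathcal P,\mathcal Q$ be small one-coloured ∞-operads, and let $\pi:\mathcal O^\otimes\times\mathcal P^\otimes\to\mathcal Q^\otimes$ be a bifunctor [HA, 2.2.5.3]. For example, $\mathcal O$ and $\mathcal P$ may be arbitrary and $\mathcal Q=E_\infty$, or the triple may be $(E_p,E_q,E_N)$ with $p+q\le N$. For a $\mathcal Q$-monoidal ∞-category $\mathcal C$ put
$$\mathrm{BiAlg}(\mathcal C)=\mathrm{Alg}_{\mathcal O}(\mathrm{coAlg}_{\mathcal P}(\mathcal C)).$$
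For $w\in\mathcal C$ and $x\in\mathcal Q(m)$, write $w^x$ for the $m$-th tensor power of $w$ formed using $x$.

We identify $n$ with $\{1,\dots,n\}$ and put
$$\mathcal O(l,n)=\coprod_{g:l\to n}\ \prod_{j\in n}\mathcal O(g^{-1}(j)).$$
Mapping to $\mathcal Q$ and composing with $y\in\mathcal Q(n)$ gives a map $\mathcal O(l,n)\to\mathcal Q(l)$. Likewise $x\in \mathcal Q(m)$ gives $\mathcal P(l,m)\to\mathcal Q(l)$. The space of *decorated spans* is
$$\mathrm{Sp}(x,y)=\coprod_{l\ge0}\big(\mathcal P(l,m)\times_{\mathcal Q(l)}\mathcal O(l,n)\big)_{h\Sigma_l}. \tag{2}$$
A point of it is a span $m\leftarrow l\to n$ whose legs carry operations, together with a path in $\mathcal Q(l)$. A bialgebra $b$ gives an *evaluation map* $\mathrm{Sp}(x,y)\to\mathrm{Map}(b^x,b^y)$: comultiply, rearrange along the path, and multiply.

**Theorem A.** *There is a $\mathcal Q$-monoidal ∞-category $\mathcal B$ with a bialgebra $b$ such that:*

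1. *evaluation at $b$ is an equivalence $\mathrm{Fun}^\otimes(\mathcal B,\mathcal C)\simeq\mathrm{BiAlg}(\mathcal C)$ for every $\mathcal Q$-monoidal $\mathcal C$;*
2. *every object of $\mathcal B$ is equivalent to some $b^x$, and every evaluation map $\mathrm{Sp}(x,y)\to\mathrm{Map}_{\mathcal B}(b^x,b^y)$ is an equivalence.*

*Conversely, every pair $(\mathcal B,b)$ with property 2 has property 1.*

Cranch's theorem is the case where $\mathcal O=\mathcal P=\mathcal Q=E_\infty$ and $\mathcal C$ is cartesian. For $\mathcal Q=E_\infty$, the theorem computes the mapping spaces of $\mathrm{Env}(\mathcal O)\otimes\mathrm{Env}(\mathcal P)^{op}$.

### The coherence theorem

Now let $\mathcal O=\mathcal P=E_1$, and let $\mathcal Q$ be $E_2$ or $E_\infty$. Let $G_l$ be the braid group $\mathrm{Br}_l$ or the symmetric group $\Sigma_l$, respectively. As in [JR], a bialgebra is *Hopf* if it has an antipode $S$ in the homotopy category. Equivalently, its shear map $(1\otimes\mu)(\Delta\otimes1)$ is invertible.

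A *diagram* from $m$ to $n$ is a triple $(u,\beta,v)$, where $u:l\to m$ and $v:l\to n$ are monotone maps and $\beta\in G_l$. It has $l$ *strands*. Write $\Delta_u$ and $\mu_v$ for the corresponding tensor products of iterated comultiplications and multiplications.

Let $I$ be $\mathbb N$ or $\mathbb Z$, and label the strands by elements of $I$. A *bond of type $r$* is a pair of strands such that:

* their labels are $r$ and $r+1$, in either order;
* they lie in one fibre of $u$ and in one fibre of $v$;
* they arise by doubling a single strand with $r$ half twists.

For $\Sigma_l$, the last condition says that the strands are adjacent at both ends and cross exactly when $r$ is odd. A labelled diagram is *reduced* if it has no bonds.

**Theorem B.** *For $\mathcal Q=E_2$ or $E_\infty$, the free $\mathcal Q$-monoidal ∞-category on each of the following structures is an ordinary category. Its objects are the tensor powers of the generator, and its morphisms $m\to n$ are as listed.*

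| Structure | Morphisms |
|---|---|
| bialgebra | diagrams |
| Hopf algebra | reduced $\mathbb N$-labelled diagrams |
| Hopf algebra with invertible antipode | reduced $\mathbb Z$-labelled diagrams |

*A diagram with labels $\lambda_1,\dots,\lambda_l$, in output order, represents $\mu_v(S^{\lambda_1}\otimes\dots\otimes S^{\lambda_l})\beta\Delta_u$.*

Restricting the universal property to ordinary targets identifies these categories with the classical ones given by generators and relations. So **a homotopy coherent Hopf algebra is exactly a monoidal functor out of the classical free category on a Hopf algebra.** Every commutative diagram derivable from the classical axioms therefore has a natural coherent lift. For example, in the symmetric case $S^2$ lifts to a natural endomorphism of coherent Hopf algebras.

Discreteness is not a formal consequence of the discreteness of the operads. The commutative operad is discrete, yet $\mathrm{Span}(\mathrm{Fin})$ is not an ordinary category. Moreover, the Hopf categories are localizations, and localization can create arbitrary homotopy types.

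Both theorems are proved by identifying the mapping spaces with values of a free algebra on the universal coalgebra (§3). In the Hopf case this algebra is a derived form of Takeuchi's free Hopf algebra [Ta]. The main work is to show that all its tensor powers are discrete (§§4–5).

## 2. Preliminaries

"Monoidal" means $\mathcal Q$-monoidal unless we say otherwise, and monoidal functors are strong. All ∞-categories are locally small. Universal properties of small monoidal categories then extend to large targets, since these are unions of small full monoidal subcategories. A monoidal ∞-category is *cocomplete* if it has small colimits and its tensor operations preserve them in each variable.

We use four standard facts.

**(F1)** For a map $\mathcal R\to\mathcal Q$, the envelope $\mathrm{Env}_{\mathcal Q}(\mathcal R)$ is the free monoidal ∞-category on an $\mathcal R$-algebra. Its underlying ∞-category is $\mathcal R^{act}\times_{\mathcal Q^{act}}\mathcal Q^{act}_{/1}$ [HA, §2.2.4].

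**(F2)** For small monoidal $\mathcal K$, the presheaf category $\mathrm{PSh}(\mathcal K)$ is cocomplete monoidal. Monoidal functors from $\mathcal K$ to a cocomplete monoidal $\mathcal W$ are equivalent to cocontinuous monoidal functors $\mathrm{PSh}(\mathcal K)\to\mathcal W$ [HA, 4.8.1.10]. The right adjoint of a monoidal functor is lax monoidal, and the adjunction lifts to algebras [HA, §7.3.2].

**(F3)** The forgetful functor $\mathrm{coAlg}_{\mathcal P}(\mathcal M)\to\mathcal M$ is conservative and creates the colimits that exist in $\mathcal M$. This is dual to [HA, §3.2.2].

**(F4)** In a cocomplete $\mathcal O$-monoidal ∞-category, the free algebra $T(w)$ exists. It is the colimit of the tensor powers of $w$ over $\coprod_l\mathcal O(l)_{h\Sigma_l}$ [HA, 3.1.3.13]. Sifted colimits of algebras are computed on underlying objects [HA, §3.2.3].

### Bialgebras

Regard $\mathcal C$ as a functor $\mathcal Q^\otimes\to\mathrm{Cat}_\infty$. The $\mathcal O$-monoidal structure on coalgebras is $o\mapsto\mathrm{coAlg}_{\mathcal P}(\mathcal C(\pi(o,-)))$. Let
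$$W=\mathrm{Env}_{\mathcal O}(\mathcal O)\times\mathrm{Env}_{\mathcal P}(\mathcal P)^{op}:\ \mathcal O^\otimes\times\mathcal P^\otimes\to\mathrm{Cat}_\infty .$$
By (F1) and Fubini for ends,
$$\mathrm{Alg}_{\mathcal O}(\mathrm{coAlg}_{\mathcal P}(\mathcal C))\simeq\mathrm{Nat}(W,\pi^*\mathcal C)\simeq\mathrm{coAlg}_{\mathcal P}(\mathrm{Alg}_{\mathcal O}(\mathcal C)). \tag{3}$$

Let $\mathcal B$ be the reflection of the left Kan extension $\pi_!W$ into $\mathcal Q$-monoids in $\mathrm{Cat}_\infty$. It corepresents $\mathrm{BiAlg}(-)^\simeq$. Replacing $\mathcal C$ by $\mathrm{Fun}([j],\mathcal C)$ for all $j$ gives property 1 of Theorem A.

The objects $b^x$ span a full monoidal subcategory containing the universal bialgebra. The identity of $\mathcal B$ therefore factors through it, so every object is equivalent to some $b^x$.

If $\mathcal W$ is cocomplete monoidal, then $\mathrm{coAlg}_{\mathcal P}(\mathcal W)$ is cocomplete $\mathcal O$-monoidal by (F3). By (F4), there is a free bialgebra $T(d)$ on each coalgebra $d$, and its underlying algebra is free on the underlying object of $d$. Cocontinuous monoidal functors preserve this construction.

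### Decorated spans

Let
$$\mathsf F=\coprod_l\mathcal Q(l)_{h\Sigma_l},\qquad \mathsf E=\mathrm{Env}_{\mathcal Q}(\mathcal O),\qquad \mathsf D=\mathrm{Env}_{\mathcal Q}(\mathcal P)^{op}$$
be the free monoidal ∞-categories on an object, an algebra and a coalgebra. Write $c\in\mathsf D$ for the universal coalgebra, and put $\mathcal V=\mathrm{PSh}(\mathsf D)$. We identify points of $\mathsf F$ with their images in $\mathsf E$ and $\mathsf D$.

By (F1), for $z\in\mathcal Q(l)$ the mapping spaces $\mathsf E(z,y)$ and $\mathsf D(x,z)$ are the fibres over $z$ of the two maps to $\mathcal Q(l)$ in (2). Hence
$$\mathrm{Sp}(x,y)\simeq\operatorname*{colim}_{z\in\mathsf F}\ \mathsf D(x,z)\times\mathsf E(z,y). \tag{4}$$
A bialgebra in $\mathcal C$ gives monoidal functors $\mathsf D\to\mathcal C\leftarrow\mathsf E$ that agree on $\mathsf F$. Its evaluation map is defined on (4) by composition in $\mathcal C$.

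**Lemma 1.** *For an object $w$ of a cocomplete monoidal ∞-category and $y\in\mathcal Q(n)$, the canonical map*
$$\operatorname*{colim}_{z\in\mathsf F}\ w^z\times\mathsf E(z,y)\longrightarrow T(w)^y$$
*is an equivalence. In particular, $\mathrm{Map}_{\mathcal V}(c^x,T(c)^y)\simeq\mathrm{Sp}(x,y)$.*

*Proof.* The source is the colimit of $z\mapsto w^z$ over the space
$$\mathsf F_{/y}:=\mathsf F\times_{\mathsf E}\mathsf E_{/y}\simeq\coprod_l\mathcal O(l,n)_{h\Sigma_l}.$$
For $y=\mathrm{id}$ the claim is (F4). In general, the tensor operation $y$ induces a map $(\mathsf F_{/\mathrm{id}})^n\to\mathsf F_{/y}$. This is an equivalence, because a decorated finite set over $n$ is the family of its $n$ decorated fibres. Since $y$ preserves colimits in each variable, the general case follows by applying $y$ to $n$ copies of the first case.

The last assertion follows from (4), since colimits of presheaves are pointwise. ∎

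## 3. The span theorem

A map $e:X\to Y$ in an ∞-category is an *epimorphism* if $\mathrm{Map}(Y,Z)\to\mathrm{Map}(X,Z)$ is an inclusion of components for every $Z$. Left adjoints and cobase change preserve epimorphisms. An epimorphism with a retraction is an equivalence.

Let $\mathcal K$ be a small monoidal ∞-category with a bialgebra $h$. Assume that evaluation $\mathrm{Fun}^\otimes(\mathcal K,\mathcal C)\to\mathrm{BiAlg}(\mathcal C)$ is fully faithful for all $\mathcal C$, and call the bialgebras in its image *$\mathcal K$-models*. Let $\Psi:\mathcal V\to\mathrm{PSh}(\mathcal K)$ be the cocontinuous monoidal functor classifying the coalgebra $h$.

**Proposition 2.** *Let $e:T(c)\to A$ be a map of bialgebras in $\mathcal V$. Suppose that:*

* *(a) $A$ is a $\mathcal K$-model;*
* *(b) $e$ is an epimorphism of algebras;*
* *(c) the counit $T(h)\to h$ factors, as an algebra map, through $\Psi e:T(h)\to\Psi A$.*

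*Then the counit factors through a bialgebra map $\rho:\Psi A\to h$, and*
$$\mathrm{Map}_{\mathcal V}(c^x,A^y)\to\mathrm{Map}_{\mathcal K}(h^x,h^y),\qquad g\mapsto\rho^y\circ\Psi g,$$
*is an equivalence for all $x,y$.*

*Proof.* Form the pushout $h'$ of the bialgebras $\Psi A\leftarrow T(h)\to h$. By (3) and (F3), it is computed in algebras. The algebra map $h\to h'$ is an epimorphism by (b) and has a retraction by (c). So it is an equivalence, and we obtain $\rho$.

By (a) and (F2), there is a cocontinuous monoidal functor $\Phi:\mathrm{PSh}(\mathcal K)\to\mathcal V$ with $\Phi h=A$. We show that it is right adjoint to $\Psi$.

Let $f:c\to T(c)\to A$ be the composite coalgebra map. By the universal properties of $\mathsf D$ and $\mathcal K$, the maps $f$ and $\rho$ extend to monoidal transformations
$$\nu:\mathrm{id}\to\Phi\Psi,\qquad\theta:\Psi\Phi\to\mathrm{id}.$$
The same universal properties show that the two triangle composites are invertible if they are invertible at $c$ and at $h$, respectively.

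At $c$, the first composite is $\rho\circ\Psi f\simeq\mathrm{id}_h$. At $h$, the second is the algebra endomorphism $\kappa=\Phi\rho\circ\nu_A$ of $A$. Naturality of $\nu$ gives
$$\kappa f\simeq\Phi\rho\circ\Phi\Psi f\circ\nu_c\simeq\nu_c=f .$$
Since $T(c)$ is free, $\kappa e\simeq e$ as algebra maps. By (b), $\kappa\simeq\mathrm{id}$.

Now consider the maps $g\mapsto\theta_Y\circ\Psi g$ and $g'\mapsto\Phi g'\circ\nu_X$ between $\mathrm{Map}(X,\Phi Y)$ and $\mathrm{Map}(\Psi X,Y)$. Their two composites are given by composition with the triangle composites, so both maps are equivalences. Take $X=c^x$ and $Y=h^y$. ∎

**Proof of Theorem A.** Apply Proposition 2 with $\mathcal K=\mathcal B$ and $e=\mathrm{id}$. Together with Lemma 1, it gives
$$\mathrm{Sp}(x,y)\simeq\mathrm{Map}_{\mathcal V}(c^x,T(c)^y)\simeq\mathrm{Map}_{\mathcal B}(b^x,b^y).$$
In terms of (4), this forms the composite $b^x\to b^z\to T(b)^z\to T(b)^y\to b^y$. The counit $T(b)\to b$ is an algebra map that retracts $b\to T(b)$. So the composite is naturally $b^x\to b^z\to b^y$, and our equivalence is the evaluation map. This proves property 2.

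If $(\mathcal B',b')$ also has property 2, then the functor $\mathcal B\to\mathcal B'$ classifying $b'$ commutes with the evaluation maps. It is therefore fully faithful, and it is essentially surjective. ∎

**Recovering (1).** Take all three operads to be $E_\infty$, so that $\mathsf E=\mathrm{Fin}$ and $\mathsf D=\mathrm{Fin}^{op}$. Disjoint union is a biproduct in $\mathrm{Span}(\mathrm{Fin})$. So the singleton has a unique bialgebra structure, whose algebra and coalgebra are classified by the inclusions of forward and backward maps. Property 2 holds by the definition of the span category. Hence
$$\mathrm{Fun}^\otimes(\mathrm{Span}(\mathrm{Fin}),\mathcal C)\simeq\mathrm{CAlg}(\mathrm{coCAlg}(\mathcal C)).$$
For cartesian $\mathcal C$ we have $\mathrm{coCAlg}(\mathcal C)\simeq\mathcal C$, and this becomes (1) by [HA, §§2.4.1–2.4.3].

**Two further examples.** For $(E_p,E_q,E_\infty)$,
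$$\mathrm{Map}(b,b)\simeq\coprod_l\big(\mathrm{Conf}_l(\mathbb R^p)\times\mathrm{Conf}_l(\mathbb R^q)\big)/\Sigma_l .$$
For $(E_1,E_1,E_N)$,
$$\mathrm{Map}(b,b)\simeq\coprod_l\Omega\big(\mathrm{Conf}_l(\mathbb R^N)/\Sigma_l\big).$$
In the second formula, the summand with $l=2$ is $\Omega\mathbb{RP}^{N-1}$. So the bialgebra statement of Theorem B fails for every $2<N<\infty$.

## 4. Diagrams and cabling

From now on $\mathcal O=\mathcal P=E_1$ and $\mathcal Q\in\{E_2,E_\infty\}$. We identify the two underlying monoidal structures of an $E_2$-monoidal category by a quarter rotation. Ordinary $E_2$-monoidal categories are braided categories [HA, 5.1.2.4], and bialgebras in them are the usual ones. We choose the convention for the braiding $\tau$ so that
$$\Delta\mu=(\mu\otimes\mu)(1\otimes\tau\otimes1)(\Delta\otimes\Delta).$$

We have $\mathcal Q(l)_{h\Sigma_l}=BG_l$. Also, $E_1(l,n)$ is a free $\Sigma_l$-set whose orbits are the monotone maps $l\to n$. This has two consequences.

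* The space (2) is the set of diagrams. **This proves the bialgebra case of Theorem B.**
* The category $\mathsf D$ is ordinary, and every map $c^{\otimes m}\to c^{\otimes l}$ is uniquely of the form $\beta\Delta_u$.

### Twisted convolution

Let $\delta_k\in G_k$ be the half twist. In $\Sigma_k$ it is the order-reversing permutation.

If $(d,\Delta,\varepsilon)$ is a coalgebra in a braided category, then so is $(d,\tau^{\pm1}\Delta,\varepsilon)$. By naturality of the braiding, its $k$-fold comultiplication is $\delta_k^{\pm1}\Delta^{(k)}$. Iterating gives coalgebras
$$d^{(r)}=(d,\tau^r\Delta,\varepsilon),\qquad r\in\mathbb Z,$$
with $k$-fold comultiplication $\delta_k^r\Delta^{(k)}$.

For an algebra $R$, write $*_r$ for convolution on $\mathrm{Hom}(d^{(r)},R)$. Thus
$$g_1*_r\dots*_rg_k=\mu^{(k)}(g_1\otimes\dots\otimes g_k)\,\delta_k^r\,\Delta^{(k)}. \tag{5}$$

A *chain* is a family $(f_r:d\to R)_{r\in I}$ such that, for all $r\in I$,
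$$f_r*_rf_{r+1}=\eta\varepsilon=f_{r+1}*_rf_r .$$
Inverses in a monoid are unique, so a chain is determined by $f_0$. In an ∞-category we apply these definitions in the homotopy category.

**Lemma 3.** *The powers $(S^r)_{r\in I}$ of the antipode of a Hopf algebra form a chain. For $I=\mathbb Z$ we assume that $S$ is invertible.*

*Proof.* The standard identities $\Delta S=(S\otimes S)\tau\Delta$ and $\varepsilon S=\varepsilon$ [Ma, §2.1] give $\Delta S^r=(S^r\otimes S^r)\tau^r\Delta$. Therefore
$$S^r*_rS^{r+1}=\mu(1\otimes S)\Delta S^r=\eta\varepsilon,\qquad S^{r+1}*_rS^{r}=\mu(S\otimes 1)\Delta S^r=\eta\varepsilon .\qquad∎$$

### Cabling

For $k\ge0$, the *$(k,r)$-cabling* of a strand replaces it by $k$ parallel strands and inserts $\delta_k^r$ on them. The new strands keep the values of $u$ and $v$ of the old one. For $k=0$ this deletes the strand, and for $k=1$ it does nothing.

Geometrically, the new strands lie on a ribbon with $r$ half twists. This gives the following rules for braids, and hence for permutations.

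**(C1)** Cablings at different strands commute.

**(C2)** A $(k,r)$-cabling, followed by a $(k',r)$-cabling of one of the new strands, is a $(k+k'-1,r)$-cabling.

A diagram labelled by maps $g_j:c\to R$ has *value* $\mu_v(g_1\otimes\dots\otimes g_l)\beta\Delta_u$. Formula (5), naturality of the braiding, associativity and coassociativity give a third rule.

**(C3)** Suppose a strand has label $g'_1*_r\dots*_rg'_k$. The value is unchanged if we $(k,r)$-cable that strand and label the new strands $g'_1,\dots,g'_k$ in output order.

In this language, a bond of type $r$ is a pair of strands with labels $r,r+1$ that arises from a $(2,r)$-cabling. Let $B(\omega)$ be the set of bonds of an $I$-labelled diagram $\omega$. A subset $B'\subset B(\omega)$ is the edge set of a graph on the strands. Call the components of this graph *$B'$-runs*.

The next lemma is the combinatorial reason for Theorem B. It shows that bonds of different types never overlap.

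**Lemma 4.** *All bonds of a $B'$-run have the same type $r$, and the labels of the run alternate between $r$ and $r+1$.*

*There is a unique diagram $\omega/B'$, with one strand for each run, from which the underlying diagram of $\omega$ is obtained by $(k,r)$-cabling the strand of each run of length $k\ge2$ and type $r$.*

*Conversely, in a $(k,r)$-cable whose labels alternate between $r$ and $r+1$, every consecutive pair is a bond.*

*Proof.* The strands of a bond are adjacent in both the input order and the output order. So runs are intervals in both orders.

Let $\{s_1,s_2\}$ and $\{s_2,s_3\}$ be distinct bonds, of types $r$ and $r'$. In both orders, $s_1$ and $s_3$ lie on opposite sides of $s_2$. Hence either both pairs keep their order or both reverse it, and so $r\equiv r'\pmod 2$. If $\lambda$ is the label of $s_2$, then $r,r'\in\{\lambda-1,\lambda\}$. Thus $r=r'$, which proves the first assertion.

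We construct $\omega/B'$ by induction on $|B'|$, the case $B'=\varnothing$ being trivial. Let $s,s'$ be the first two strands of a run of type $r$, and let $\omega'$ be $\omega$ with $s$ deleted. By (C2) with $k'=0$, the diagram $\omega$ is the $(2,r)$-cabling of $\omega'$ at $s'$. No other bond in $B'$ involves $s$, so by (C1) the others remain bonds in $\omega'$. Apply the inductive hypothesis to $\omega'$, and then use (C2).

Uniqueness holds because $\omega/B'$ is recovered by deleting all but one strand of each run. The converse follows from (C2) with $k'=2$, together with (C1). ∎

## 5. A discrete algebra

### Construction

The coalgebras $c^{(r)}$ lie in the ordinary category $\mathsf D$, so they are coherent coalgebras in $\mathcal V$. Convolution gives functors
$$\mathrm{Map}(c^{(r)},-):\mathrm{Alg}(\mathcal V)\to\mathrm{Mon}(\mathcal S)$$
to $E_1$-monoids in spaces. They preserve limits and sifted colimits, so they have left adjoints $L_r$. By composition of adjoints, $L_r$ sends the free monoid on a set $X$ to $T(X\cdot c)$, where $X\cdot c=\coprod_Xc$.

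Let $M$ be a monoid with two chosen points $\gamma_+,\gamma_-$. Each point gives a map $T(c)\to L_rM$. Take a copy $T_r$ of $T(c)$ for every $r\in I$. Let $\Gamma(M)$ be the colimit in $\mathrm{Alg}(\mathcal V)$ of the zigzag formed by
$$T_r\xrightarrow{\ \gamma_+\ }L_rM\xleftarrow{\ \gamma_-\ }T_{r+1}\qquad(r\in I). \tag{6}$$
The functor $\Gamma$ preserves geometric realizations of monoids with two chosen points.

Define $A=\Gamma(\mathbb Z)$, with $\gamma_\pm=\pm1$. Let $e:T(c)=T_0\to A$ and $f_r:c\to T_r\to A$ be the structure maps.

**Lemma 5.** *The family $(f_r)$ is a chain. For every algebra $R$, restriction along $f_0$ identifies $\mathrm{Map}_{\mathrm{Alg}}(A,R)$ with the union of those components of $\mathrm{Map}(c,R)$ that extend to a chain. In particular, $e$ is an epimorphism of algebras.*

*Proof.* The monoid $\mathbb Z$ is the group completion of the free $E_1$-monoid $\mathbb N$. So evaluation at $1$ identifies $\mathrm{Map}(L_r\mathbb Z,R)$ with the space $U_r\subset\mathrm{Map}(c,R)$ of $*_r$-invertible elements. Evaluation at $-1$ is inversion, which is also an inclusion of components.

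Thus $\mathrm{Map}(A,R)$ is the limit of a zigzag
$$\mathrm{Map}(c,R)\leftarrow U_r\to\mathrm{Map}(c,R)\qquad(r\in I)$$
of inclusions of components. Build this limit outwards from the copy of $\mathrm{Map}(c,R)$ belonging to $T_0$. Each step is a base change of an inclusion of components, and it selects the components on which one more term of the chain exists. The limit is the intersection of these subspaces. ∎

**Proposition 6.** *The space $\mathrm{Map}_{\mathcal V}(c^{\otimes m},A^{\otimes n})$ is equivalent to the set of reduced $I$-labelled diagrams from $m$ to $n$. A diagram with labels $\lambda_j$ corresponds to $\mu_v(f_{\lambda_1}\otimes\dots\otimes f_{\lambda_l})\beta\Delta_u$.*

We prove this by resolving $\mathbb Z$ by free monoids and collapsing the resulting cubes. The resolution is a small part of the Boardman–Vogt construction [BV]. The collapsing argument is in the spirit of Brown's work on rewriting systems [Br].

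### Collapsing cubes

The set $\Delta^1_p$ of $p$-simplices of the interval is totally ordered. Its least element $\bot$ and its greatest element $\top$ are the two constant maps. Call a simplex $t$ of a cube $(\Delta^1)^B$ *regular* if none of its coordinates is $\bot$.

**Lemma 7.** *Let $K$ be a simplicial set. For each $\omega$ in some index set, suppose given a weight $|\omega|\in\mathbb N$, a finite set $B(\omega)$, and a simplicial map $\chi_\omega:(\Delta^1)^{B(\omega)}\to K$. Assume that:*

* *(i) every simplex of $K$ is $\chi_\omega(t)$ for a unique pair $(\omega,t)$ with $t$ regular, in which case we give it weight $|\omega|$;*
* *(ii) if $t$ is not regular, then $\chi_\omega(t)$ has weight less than $|\omega|$.*

*Then the inclusion into $K$ of the set of vertices $\{\chi_\omega: B(\omega)=\varnothing\}$ is a weak equivalence.*

*Proof.* The simplices of weight at most $w$ form the union of the images of the $\chi_\omega$ with $|\omega|\le w$. So they form a simplicial subset $K^{\le w}$.

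By (i) and (ii), $K^{\le w}$ is obtained from $K^{\le w-1}$ by attaching each cube of weight $w$ along the union of its faces $t_j=\bot$. If $B(\omega)=\varnothing$, this adds a disjoint point. Otherwise that union of faces is contractible, by the homotopy $(t,s)\mapsto(\min(t_j,s))_j$, and the attachment is a trivial cofibration. Induct on $w$ and pass to the union. ∎

### A free resolution of $\mathbb Z$

Make $\Delta^1_p$ a monoid under maximum, with unit $\bot$. In the free product of monoids $\mathbb Z*\Delta^1_p$, consider expressions
$$\top\,a_1\,t_1\,a_2\cdots t_{k-1}\,a_k\,\top,\qquad a_i\in\{\gamma_+,\gamma_-\},\quad t_i\in\Delta^1_p, \tag{7}$$
in which $t_i=\top$ whenever $a_i=a_{i+1}$. For $k=0$ the expression is $\top$. Let $M_p$ be the set of their values. Then $M_\bullet$ is a simplicial monoid with unit $\top$. Killing the $t_i$ gives a homomorphism $M_\bullet\to\mathbb Z$. We choose the two one-letter expressions as the points $\gamma_\pm$.

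Suppose $t_i=\bot$ in (7). Then $a_ia_{i+1}$ cancels, and $t_{i-1},t_{i+1}$ merge to their maximum, where $t_0=t_k=\top$. The result again has the form (7). Indeed, if that maximum is not $\top$, then $a_{i-1},a_i,a_{i+1},a_{i+2}$ alternate, so $a_{i-1}\ne a_{i+2}$.

By the normal form in a free product, every element of $M_p$ therefore has a unique expression (7) in which no $t_i$ is $\bot$. Call the number $k$ of letters in this expression its *weight*.

Splitting at the occurrences of $\top$ shows that $M_p$ is a free monoid. Its set of generators $X_p$ consists of the expressions with $k\ge1$ and all $t_i\notin\{\bot,\top\}$. The letters of a generator alternate. Weight is additive under multiplication.

Apply Lemma 7 with $\omega$ ranging over words $a_1\cdots a_k$, with $B(\omega)=\{i:a_i\ne a_{i+1}\}$, and with $\chi_\omega$ given by (7). The words with $B(\omega)=\varnothing$ are the powers of $\gamma_+$ and of $\gamma_-$. They map bijectively to $\mathbb Z$. Hence $|M_\bullet|\to\mathbb Z$ is an equivalence.

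### Proof of Proposition 6

**Step 1: a simplicial model.** Put $A_\bullet=\Gamma(M_\bullet)$, so that $A\simeq|A_\bullet|$. In degree $p$, every map in (6) is induced by the inclusion of a generator into $X_p$. The resulting zigzag of sets identifies $\gamma_-$ in copy $r$ with $\gamma_+$ in copy $r+1$. These identifications create no cycles, so its homotopy colimit is the set
$$Y_p=I\ \sqcup\ \{(r,\xi): r\in I,\ \xi\in X_p\text{ of weight}\ge2\}.$$
Thus $A_p=T(Y_p\cdot c)$. Give $r\in I$ weight $1$, and give $(r,\xi)$ the weight of $\xi$.

Every tensor power of $A_p$ is a coproduct of representables. So $K_p=\mathrm{Map}(c^{\otimes m},A_p^{\otimes n})$ is a set. By the description of $\mathsf D$ in §4, taking values identifies $K_p$ with the set of $Y_p$-labelled diagrams from $m$ to $n$. Tensor powers preserve geometric realizations, so
$$\mathrm{Map}(c^{\otimes m},A^{\otimes n})\simeq|K_\bullet|.$$

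The adjunction units give homomorphisms of simplicial monoids
$$\iota_r:M_\bullet\to(\mathrm{Hom}(c,A_\bullet),*_r).$$
The map $\iota_r$ sends $\gamma_+$ to the generator $r\in Y_p$, sends $\gamma_-$ to the generator $r+1$, and sends any other $\xi\in X_p$ to $(r,\xi)$.

**Step 2: the cubes.** We apply Lemma 7 to $K_\bullet$. The indices $\omega$ are the $I$-labelled diagrams from $m$ to $n$. The weight $|\omega|$ is the number of strands, and $B(\omega)$ is the set of bonds.

Let $t\in(\Delta^1_p)^{B(\omega)}$, and let $J$ be a $B(\omega)$-run of length at least $2$ and type $r$. Read $J$ in output order, writing $\gamma_+$ for the label $r$ and $\gamma_-$ for the label $r+1$. Between consecutive letters, insert the coordinate of $t$ at the corresponding bond. This gives an expression (7), with value $m_J(t)\in M_p$.

Label the strand $J$ of $\omega/B(\omega)$ by $\iota_r(m_J(t))$. Let runs of length $1$ keep their labels in $I\subset Y_p$. Define $\chi_\omega(t)\in K_p$ to be the value of this labelled diagram. This is simplicial in $t$, because $m_J$ and $\iota_r$ are simplicial.

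**Step 3: condition (i).** Let $t$ be regular, and let $B'$ be the set of bonds at which $t\ne\top$. The free generators occurring in $m_J(t)$ correspond to the $B'$-runs contained in $J$. Expand each label using (C3). By (C2) and the uniqueness in Lemma 4, the resulting diagram is $\omega/B'$.

So $\chi_\omega(t)$ is the $Y_p$-labelled diagram $\omega/B'$ in which each strand carries the generator read from its $B'$-run. Its labels have total weight $|\omega|$.

Conversely, take any $Y_p$-labelled diagram. For each strand labelled $(r,\xi)$, with $\xi$ of weight $k$, perform a $(k,r)$-cabling and label the new strands $r$ or $r+1$ according to the letters of $\xi$. This gives an $I$-labelled diagram $\omega$. By Lemma 4, consecutive strands in each cable are bonds. Give these bonds the coordinates appearing in $\xi$, and give all other bonds the coordinate $\top$. This defines a regular $t$.

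By Lemma 4, the two constructions are mutually inverse. This proves (i). It also shows that the weight of a simplex is the total weight of its labels.

**Step 4: condition (ii).** For arbitrary $t$, rule (C3) shows that the weight of $\chi_\omega(t)$ is the sum of the weights of the $m_J(t)$, plus the number of runs of length $1$. Each $m_J(t)$ has weight at most $|J|$. The inequality is strict if a bond in $J$ has coordinate $\bot$. This proves (ii).

Lemma 7 now identifies $|K_\bullet|$ with the set of diagrams that have no bonds. ∎

## 6. The coherence theorem

**Proposition 8.** *The map $e:T(c)\to A$ lifts to a map of bialgebras in $\mathcal V$, and $A$ is Hopf. If $I=\mathbb Z$, its antipode is invertible.*

*Proof.* Let $\mathcal V_0$ be the ordinary category of set-valued presheaves on $\mathsf D$, with Day convolution. The functor $\pi_0:\mathcal V\to\mathcal V_0$ is monoidal.

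All tensor powers of $T(c)$ are set-valued, and by Proposition 6 so are those of $A$. Hence $\pi_0$ is fully faithful on the full monoidal subcategory of $\mathrm{Fun}([1],\mathcal V)$ generated by $e$. Algebra and bialgebra structures on $e$ can therefore be constructed and compared in $\mathcal V_0$, and the same holds for its source and target.

We now work in $\mathcal V_0$. By Lemma 5, algebra maps out of $A$ correspond to chains.

*Comultiplication.* We claim that the maps $g_r=(f_r\otimes f_r)\tau^r\Delta$ form a chain in the algebra $A\otimes A$. Fix $r$, and write $\nabla=\tau^r\Delta$, $f=f_r$ and $f'=f_{r+1}$. Coassociativity of $\nabla$ and naturality of the braiding give
$$\begin{aligned}
g_r*_rg_{r+1}&=(\mu\otimes\mu)(f\otimes f'\otimes f\otimes f')(1\otimes\tau_{c\otimes c,\,c})\nabla^{(4)}\\
&=(\mu\otimes1)\big(f\otimes f'\otimes(f*_rf')\big)(1\otimes\tau)\nabla^{(3)}\\
&=(f*_rf')\otimes\eta=(\eta\otimes\eta)\varepsilon
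\end{aligned}$$
and
$$\begin{aligned}
g_{r+1}*_rg_r&=(\mu\otimes\mu)(f'\otimes f\otimes f'\otimes f)(\tau_{c,\,c\otimes c}\otimes1)\nabla^{(4)}\\
&=(1\otimes\mu)\big((f'*_rf)\otimes f'\otimes f\big)(\tau\otimes1)\nabla^{(3)}\\
&=\eta\otimes(f'*_rf)=(\eta\otimes\eta)\varepsilon .
\end{aligned}$$
So there is an algebra map $\Delta_A:A\to A\otimes A$ with $\Delta_Af_r=g_r$. The constant chain $\varepsilon$ gives an algebra map $\varepsilon_A:A\to\mathbb 1$.

Coassociativity, counitality and compatibility with $e$ are equalities between algebra maps. They hold because they hold on the generating copy of $c$. Thus $e$ is a bialgebra map.

*Antipode.* For any $g,g':c\to A$,
$$\mu\tau^{\pm1}(g\otimes g')\tau^r\Delta=g'*_{r\pm1}g. \tag{8}$$
So $(f_{r+1})_{r\in I}$ is a chain in the algebra $(A,\mu\tau)$. This gives $S:A\to A$ with
$$Sf_r=f_{r+1},\qquad S\eta=\eta,\qquad S\mu=\mu\tau(S\otimes S).$$

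Put $\varphi=\mu(1\otimes S)\Delta_A$ and $\psi=\mu(S\otimes1)\Delta_A$. Both agree with $\eta\varepsilon_A$ on $\eta$. They also agree with it on every $f_r$, by the chain relations. The bialgebra axiom and the formula for $S\mu$ give
$$\varphi\mu=\mu^{(3)}(1\otimes\varphi\otimes S)(1\otimes\tau)(\Delta_A\otimes1),$$
$$\psi\mu=\mu^{(3)}(S\otimes\psi\otimes1)(\tau\otimes1)(1\otimes\Delta_A).$$
Hence, if $\varphi$ and $\psi$ agree with $\eta\varepsilon_A$ on two maps $g,g'$ into $A$, then they agree with it on $\mu(g\otimes g')$.

The products of the $f_r$ are jointly surjective, because $Y_0=I$ and $A_0\to\pi_0|A_\bullet|$ is surjective. So $\varphi=\psi=\eta\varepsilon_A$, and $S$ is an antipode.

If $I=\mathbb Z$, then (8) shows that $(f_{r-1})$ is a chain in $(A,\mu\tau^{-1})$. It defines $S'$ with $S'f_r=f_{r-1}$. Both $SS'$ and $S'S$ are algebra endomorphisms of $A$ that fix $f_0$, so they are the identity. ∎

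**Proof of Theorem B.** The bialgebra case was proved in §4.

Let $\mathcal H_{\mathbb N}$ be obtained from $\mathcal B$ by monoidally inverting the shear map. This means taking the pushout along the map of free monoidal ∞-categories induced by $[1]\to[0]$. Obtain $\mathcal H_{\mathbb Z}$ by inverting the antipode as well. Let $h\in\mathcal H_I$ be the image of $b$.

Then $\mathrm{Fun}^\otimes(\mathcal H_I,\mathcal C)$ is the full subcategory of $\mathrm{BiAlg}(\mathcal C)$ on the Hopf algebras, with invertible antipode if $I=\mathbb Z$. So these are the free categories in the theorem. As in §2, their objects are the tensor powers of $h$.

Apply Proposition 2 to $\mathcal K=\mathcal H_I$ and $e:T(c)\to A$. Condition (a) is Proposition 8, and condition (b) is Lemma 5.

For (c), let $\Psi^R$ be the right adjoint of $\Psi$. We must factor the adjoint algebra map $T(c)\to\Psi^Rh$ through $e$. The bijection
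$$\pi_0\mathrm{Map}(c,\Psi^Rh)\cong\pi_0\mathrm{Map}(h,h)$$
respects every $*_r$, because $\Psi$ is braided monoidal and sends the coalgebra $c$ to $h$. By Lemma 3, $\mathrm{id}_h$ extends to a chain. Lemma 5 gives the factorization.

Propositions 2 and 6 now give
$$\mathrm{Map}_{\mathcal H_I}(h^{\otimes m},h^{\otimes n})\simeq\mathrm{Map}_{\mathcal V}(c^{\otimes m},A^{\otimes n})\simeq\{\text{reduced $I$-labelled diagrams from $m$ to $n$}\}.$$
Finally, $(\rho\circ\Psi f_r)$ is a chain whose zeroth term is $\mathrm{id}_h$, so it equals $(S^r)$. A reduced diagram therefore represents the morphism stated in the theorem. ∎
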